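\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\df}{\operatorname{def}}
\newcommand{\FF}{\mathbb F}
\newcommand{\cG}{\mathcal G}

\title{On the error term in the $(k+2,k)$-problem\\ of Brown, Erd\H{o}s and S\'os}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f^{(r)}(n;s,k)$ be the largest size of an $r$-uniform hypergraph on $n$ vertices in which any $k$ edges span more than $s$ vertices. Glock, Kim, Lichev, Pikhurko and Sun found $f^{(r)}(n;rk-2k+2,k)$ up to an error of $o(n^2)$ for $k=5,6,7$. We determine the order of the second term for triple systems with $k=6$:
\[f^{(3)}(n;8,6)=\tfrac{61}{330}\,n^2-\Theta(n^{3/2}).\]
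For $k\in\{5,7\}$ and every $r\ge3$, we reduce the error to $O(n^{2-c})$. We also prove that no fixed $c>0$ works for all odd $k$: for large odd $k$, the function falls short of its leading term by at least $n^{2-O(1/k)}$.
\end{abstract}

\section{Introduction}

Write $f^{(r)}(n;s,k)$ for the largest number of edges in an $r$-uniform hypergraph (an \emph{$r$-graph}) on $n$ vertices in which no $k$ edges span at most $s$ vertices. Brown, Erd\H{o}s and S\'os~\cite{BES} showed that this function has order $n^2$ when $s=rk-2k+2$. They conjectured that
\[\pi(r,k):=\lim_{n\to\infty}n^{-2}f^{(r)}(n;rk-2k+2,k)\]
exists for $r=3$. Delcourt and Postle~\cite{DP} proved this, and Shangguan~\cite{Sh} extended their result to all $r$.

After the cases $k=3,4$ had been settled~\cite{G,GJKKLP}, Glock, Kim, Lichev, Pikhurko and Sun~\cite{GKLPS} proved that
\[\pi(r,5)=\pi(r,7)=\frac1{r^2-r-1},\qquad \pi(3,6)=\frac{61}{330},\qquad \pi(r,6)=\frac1{r^2-r}\quad(r\ge4).\]
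Further values were found in~\cite{LS,PS,WZ,BPSWZ}. Recently, Chao, Huang and Liu~\cite{CHL} showed that the first formula holds for all odd $k$, and the last one for all even $k$. For triple systems with even $k\ge8$, see the preprints~\cite{Eight,Even}.

This paper concerns the error term. For even $k$ and $r\ge4$ it is $O(n)$, by the upper bound of~\cite{CHL} and the high-girth Steiner systems of Delcourt and Postle~\cite{DP2}. In the other cases treated in~\cite{GKLPS}, the constructions rest on an approximate packing theorem from~\cite{GJKKLP} and come with an error of $o(n^2)$. Our first result gives the true order of the error for $(r,k)=(3,6)$.

\begin{theorem}\label{th:6}
We have $f^{(3)}(n;8,6)=\frac{61}{330}\,n^2-\Theta(n^{3/2})$.
\end{theorem}

For the two odd cases, we obtain a power saving in every uniformity.

\begin{theorem}\label{th:57}
For every $r\ge3$ there is $c>0$ such that, for $k\in\{5,7\}$,
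\[f^{(r)}(n;rk-2k+2,k)=\frac{n^2}{r^2-r-1}+O(n^{2-c}).\]
\end{theorem}

The new part of Theorem~\ref{th:57} is the lower bound, since \cite[Theorems~2.3 and~2.4]{CHL} give the upper bound $n^2/(r^2-r-1)+O(n)$ for every $k$. Our last result improves that upper bound, and shows that any power saving must deteriorate as $k$ grows.

\begin{theorem}\label{th:odd}
Let $r\ge3$ and let $k$ be odd. Put $j:=\lfloor (k+1)/4\rfloor$ if $r\ge4$, and $j:=\lfloor (k+3)/8\rfloor$ if $r=3$. If $j\ge2$, then
\[f^{(r)}(n;rk-2k+2,k)\le\frac{n^2}{r^2-r-1}-\Omega\big(n^{2-1/(j+2)}\big).\]
\end{theorem}

For example, when $k=7$ and $r\ge4$, the shortfall lies between $\Omega(n^{7/4})$ and $O(n^{2-c})$. We do not determine the exact exponent for odd $k$.

\medskip\noindent\textbf{Organisation of the paper.}
Section~\ref{se:not} fixes our terminology and Section~\ref{se:over} outlines the arguments. The constructions are in Section~\ref{se:low} and the upper bounds in Section~\ref{se:up}. Section~\ref{se:end} lists some open questions.

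\section{Notation}\label{se:not}

We identify an $r$-graph $H$ with its edge set and write $v(H)$ for the number of vertices that it spans. Its \emph{deficiency} is $\df(H):=v(H)-(r-2)|H|$, and $H$ is \emph{tight} if $\df(H)=2$. An $r$-graph is \emph{$k$-free} if no $k$ of its edges have deficiency at most $2$. Thus $f^{(r)}(n;rk-2k+2,k)$ is the largest size of a $k$-free $r$-graph on $n$ vertices. As in~\cite{GKLPS}, a $k$-free $r$-graph is \emph{$\cG_k$-free} if all its non-empty subgraphs with fewer than $k$ edges have deficiency at least $2$.

A pair of vertices is \emph{covered} if it lies in an edge. A \emph{diamond} consists of two edges $X,Y$ with $|X\cap Y|=2$. Its \emph{spine} is $X\cap Y$, and its \emph{tip pairs} are the $(r-2)^2$ pairs joining $X\setminus Y$ to $Y\setminus X$.

The \emph{overlap} of sets $Z_1,\dots,Z_h$ is
\[\omega:=\sum_i|Z_i|-\Big|\bigcup_iZ_i\Big|=\sum_i|Z_i\cap(Z_1\cup\dots\cup Z_{i-1})|.\]
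The overlap of $r$-graphs is that of their vertex sets. The union of $h$ edge-disjoint tight $r$-graphs has deficiency $2h-\omega$.

A \emph{circuit} is a family of $h\ge2$ tight $r$-graphs, called \emph{pieces}, such that any two share at most one vertex, $\omega\ge2h-2$, and every proper subfamily of $h'\ge2$ pieces has overlap at most $2h'-3$. A \emph{joint} is a vertex lying in at least two pieces. Since $\omega\le\binom h2$, a circuit has at least four pieces. By minimality, it is connected and each piece has at least three joints.

We write $a\gg b$ to mean that $b>0$ is sufficiently small in terms of $a$.

\section{Overview of the proofs}\label{se:over}

A nearly extremal $6$-free $3$-graph has quadratically many pairs of diamonds with a common tip pair. The four pairs joining the spines of two such diamonds form a $4$-cycle, and none of them can be used at full efficiency. A graph containing all these $4$-cycles has $\Omega(n^{3/2})$ edges. This gives the upper bound in Theorem~\ref{th:6}.

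For the lower bound, we pack the $3$-graph $F_{63}$ of~\cite{GKLPS} algebraically. We start from an exact decomposition of bounded order, given by Wilson's cyclotomic method~\cite{W}, and replace each vertex by a large abelian group. Boundedly many extra coordinates make the equations of unwanted configurations inconsistent. The parts are then filled recursively. Cyclotomy and products were used for sparse Steiner triple systems by Forbes, Grannell and Griggs~\cite{FGG}. Linear maps with overlapping kernels, which keep the pairs between spines few, also appear in~\cite{BPSWZ}.

For Theorem~\ref{th:57}, polynomially many diamonds must share each tip pair, and the pairs between them must stay uncovered. We borrow from Alon, Moitra and Sudakov~\cite{AMS} the idea of labelling vertices by long words and leaving a pair uncovered when its words agree unusually often. We draw each coordinate from a line of a high-girth Steiner system. This makes all small circuits polynomially rare, so that they can simply be deleted.

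For Theorem~\ref{th:odd}, we sharpen the forest argument of~\cite{CHL} to find quadratically many diamonds whose tip pairs are uncovered. If few pairs are uncovered, these diamonds form many long chains, and each chain forces further uncovered pairs.

\section{Lower Bounds}\label{se:low}

\subsection{Lower bound in Theorem~\ref{th:6}}

Here $r=3$, and a circuit is \emph{small} if it has at most six edges.

Let $F$ be the $3$-graph $F_{63}$ of~\cite[Section~4.2]{GKLPS}, which is built as follows. Start with an edge $x_1x_2x_3$. For each $i$, attach two diamonds with new spines and tip pair $\{x_1,x_2,x_3\}\setminus\{x_i\}$. For each of the four spine vertices $z$ of these two diamonds, attach two more diamonds with new spines and tip pair $x_iz$.

Two diamonds with the same tip pair are \emph{twins}, and the four pairs joining their spines are \emph{cross pairs}. Let $J$ consist of the covered pairs of $F$ and the twelve pairs $x_iz$. Then $|F|=61$ and $|J|=165$. By \cite[Claim~4.12]{GKLPS} and the discussion after it, the following hold.
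\begin{enumerate}[(F1)]
\item Every non-empty subgraph of $F$ has deficiency at least $2$. Every tight subgraph is built from an edge or a diamond by attaching diamonds along their tip pairs, and none has six edges. In particular, one with four edges is a pair of twins.
\item A tight subgraph with at most three edges is an edge, a diamond, or $x_1x_2x_3$ with an attached diamond. All its pairs lie in $J$, and any three of its vertices contain a covered pair.
\end{enumerate}

A \emph{packing} is a set of labelled copies of $F$ with the following properties.
\begin{enumerate}[(P1)]
\item No pair is a $J$-pair of two copies.
\item No edge of one copy has two vertices in another copy.
\item No cross pair of a copy is a $J$-pair of a copy.
\item There is no small circuit each of whose pieces lies inside a copy.
\end{enumerate}

\begin{lemma}\label{lm:pack}
The union of a packing $\mathcal P$ is $6$-free and has $61|\mathcal P|$ edges.
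\end{lemma}
\begin{proof}
The copies are edge-disjoint by (P1). Suppose that six edges have deficiency at most $2$. Starting from single edges, repeatedly unite two parts that lie in the same copy and share a pair. By (F1), all parts are tight and at least two remain.

No two of the final parts share a pair. This follows from (P1) and (F2) if both have at most three edges, from (P1) and (P3) if one has four edges, and from (P2) if one has five. Hence a subfamily of the parts is a circuit, contrary to (P4).
\end{proof}

We next list the small circuits. Given a cyclic word $z_1\dots z_g$, take new distinct symbols $u_1,\dots,u_g$. The \emph{rims} of the word are the triples $\{z_i,u_{i-1},u_i\}$, with indices modulo $g$, and its \emph{hub} is the set of its letters.

\begin{lemma}\label{lm:shapes}
In a small circuit, the joint sets of the pieces are either the rims and the hub of one of the words $abc$, $abcd$, $abac$, $ababc$, or the rims of $ababab$. In particular, there are at most eight joints.
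\end{lemma}
\begin{proof}
If $h=4$, then $\omega=6$, so the pieces meet pairwise in six distinct joints. This is $abc$.

Suppose that $h=5$ and some piece has four joints. The other four pieces are single edges, and each contains one of these joints. As $\omega\ge8$, there are at most four further joints. On them the four edges form a simple graph of minimum degree at least $2$, which must be a $4$-cycle. This is $abcd$.

In all other cases, every piece has exactly three joints. Minimality gives $\omega=2h-2$, so there are $h+2$ joints. No joint lies in four pieces, as that would need nine joints. Thus exactly $h-4$ joints lie in three pieces.

If $h=5$, the three pieces through such a joint cover all seven joints, and the other two pieces are disjoint. This is $abac$. If $h=6$, let $a,b$ be the two such joints. If no piece contains both, their links are disjoint perfect matchings on the other six joints, which gives $ababab$. If $\{a,b,c\}$ is a piece, the other pieces through $a$ or $b$ form an alternating path on the remaining five joints. The last piece consists of $c$ and the ends of this path, which gives $ababc$.
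\end{proof}

We will use the following observation twice.
\begin{enumerate}
\item[(O)] Let $O$ be a set of one or two joints of a small circuit, and suppose that no single-edge piece has exactly one joint in $O$. Then the shape is $abc$, two pieces are diamonds meeting $O$, and the other two are single edges.
\end{enumerate}
Indeed, at most one piece has two joints in $O$, so at least two pieces have exactly one. Each of these has at least two edges.

\begin{lemma}\label{lm:linear}
There are distinct integers $\xi_u$, $u\in V(F)$, and a positive integer $\Lambda$ divisible by all their differences, with the following property. Let $A$ be a finite abelian group of order coprime to $\Lambda$. Let $\chi$ map the joints of a small circuit to $V(F)$, injectively on each piece, and so that single-edge pieces go to edges of $F$. Give each piece $Z$ a vector $(\mu_Z,\tau_Z)\in A^2$. If, for each joint $v$, the value $\tau_Z+\xi_{\chi(v)}\mu_Z$ is the same for all pieces $Z$ containing $v$, then all the vectors are equal.
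\end{lemma}
\begin{proof}
It suffices to prove this over the field of rational functions in indeterminates $\xi_u$. Indeed, once one vector is set to zero, each of the finitely many linear systems then has a non-zero maximal minor. We choose distinct integers at which none of these minors vanishes, let $\Lambda$ be a common multiple of the minors and the differences, and apply Cramer's rule.

We use the name of a joint $v$ also for its \emph{slope} $\xi_{\chi(v)}$. Suppose that the vectors are not all equal. If there is a hub, subtract its vector from all vectors. For $ababab$ with different slopes $a$ and $b$, subtract the unique vector that gives the common values at both of these joints. In either case the $i$-th rim now has $\tau_i=-z_i\mu_i$, so
$(u_i-z_i)\mu_i=(u_i-z_{i+1})\mu_{i+1}$. A non-zero solution forces
\begin{equation}\label{eq:prod}
\prod_i(u_i-z_i)=\prod_i(u_i-z_{i+1}).
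\end{equation}
Regard $i$ as an arc from $z_i$ to $z_{i+1}$, and let $u$ be a slope different from all $z_i$. By unique factorisation, the arcs with $u_i=u$ enter and leave each letter equally often. No two of them are consecutive, because $u_i\ne u_{i+1}$.

In the four shapes with a hub, no non-empty set of arcs has both properties. So every slope $u_i$ is a letter different from $z_i$ and $z_{i+1}$. For $abac$ and $ababc$ this gives $u_1=u_2=c$, which is impossible. For $abc$ it gives $(u_1,u_2,u_3)=(c,a,b)$, and the two sides of~\eqref{eq:prod} have opposite signs. For $abcd$, the condition $u_i\ne u_{i+1}$ forces either $u_i=z_{i+2}$ for all $i$ or $u_i=z_{i+3}$ for all $i$. Then exactly one side of~\eqref{eq:prod} is divisible by $a-c$.

For $ababab$ with different slopes $a,b$, we have just shown that each slope occurs equally often among the $u_i$ with odd and with even $i$. The same holds if the slopes $a,b$ coincide. In that case, let $\gamma$ be the difference of the common values at these two joints. With a suitable sign for $\gamma$, we have $\mu_{i+1}-\mu_i=(-1)^i\gamma/(u_i-a)$. Here $\gamma\neq0$, as the vectors are not all equal, so $\sum_i(-1)^i/(u_i-a)=0$, which gives the assertion.

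Since $u_i\ne u_{i+1}$, it follows that $u_{i+3}=u_i$ for all $i$. The three pieces through $a$ are then mapped to three edges of $F$ on four vertices, contrary to (F1).
\end{proof}

Our bounded template comes from the following result.

\begin{theorem}[Wilson~\cite{W}]
Fix positive integers $e$ and $v$, and let $p\equiv1\pmod e$ be a sufficiently large prime. For any cosets $C_{ij}$, $1\le i<j\le v$, of the group of $e$-th powers in $\FF_p^*$, there are $\eta_1,\dots,\eta_v\in\FF_p$ with $\eta_j-\eta_i\in C_{ij}$ for all $i<j$.
\end{theorem}

Take $e=165$ and fix such a prime $p\equiv3\pmod4$. Choose $\eta_u$, $u\in V(F)$, so that the $165$ pairs of $J$ have differences in distinct cosets, while all other pairs have differences in the coset of one fixed uncovered pair of $J$. The \emph{blocks} are the copies $B\colon u\mapsto m\eta_u+y$ of $F$, where $m$ is a non-zero $330$-th power and $y\in\FF_p$.

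Every non-zero $165$-th power is uniquely of the form $\pm m$. Hence every pair in $\FF_p$ is a $J$-pair of exactly one block. Moreover, by our choice of the remaining cosets,
\begin{equation}\label{eq:ind}
\text{no edge of one block has two vertices in another block.}
\end{equation}

We also need two maps $\chi_1,\chi_2\colon V(F)\to V(F)$. Both fix $x_1,x_2,x_3$, and we extend them to twins in the order of attachment. For twins with spines $uv$ and $u'v'$, the map $\chi_i$ sends both spines to the spine of one diamond attached to the image of their tip pair. We require that $\chi_1$ identifies $u$ with $u'$ and $v$ with $v'$, while $\chi_2$ identifies $u$ with $v'$ and $v$ with $u'$. Both maps send edges to edges and $J$-pairs to $J$-pairs. Each cross pair is collapsed by one of them.

Fix a prime $\ell\ge5$ not dividing $\Lambda$. For integers $\kappa,t\ge0$ and $R\ge1$ with $R$ coprime to $\Lambda$, put
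\[A_1:=\FF_\ell^\kappa\times\mathbb Z_R,\qquad A_2:=\FF_\ell^t,\qquad A:=A_1\times A_2,\qquad N:=|A|.\]
Let $\sigma_u$ act on $A_i$ as multiplication by $\xi_{\chi_i(u)}$. Then $\sigma_u-\sigma_v$ is invertible for each $uv\in J$.

We work on $\FF_p\times A$, and call each set $\{P\}\times A$ a \emph{part}, denoted simply by $P$. For each block $B$ and each $(\mu,\tau)\in A^2$, define an \emph{outer copy} of $F$ by
\begin{equation}\label{eq:outer}
u\longmapsto\big(B(u),\ \varphi_{B,u}(\tau+\sigma_u\mu)\big).
\end{equation}
Here $\varphi_{B,u}$ acts on each of the first $\kappa$ coordinates by a map $y\mapsto\alpha y+\gamma$ with $\alpha\ne0$, and fixes the other coordinates. The constants $\alpha,\gamma$ may depend on $B$, $u$ and the coordinate. We say that this copy and its subgraphs \emph{belong} to $B$.

A vertex is \emph{above} $B$ if its first entry lies in $V(B)$. By~\eqref{eq:ind} and (F2), we have the following.
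\begin{enumerate}
\item[(T)] A piece of a small circuit that lies in an outer copy belongs to $B$ if it has three joints above $B$, or if it is a single edge with two joints above $B$.
\end{enumerate}

\begin{lemma}\label{lm:outer}
The integer $\kappa$ and the constants $\alpha,\gamma$ can be chosen, independently of $R$ and $t$, so that the outer copies satisfy {\rm(P1), (P2)} and {\rm(P4)}.
\end{lemma}
\begin{proof}
Every pair joining two parts is a $J$-pair of exactly one outer copy. This is (P1), and together with~\eqref{eq:ind} it gives (P2).

Consider a small circuit as in (P4). Suppose first that all pieces belong to one block. Applying Lemma~\ref{lm:linear} to $A_1$ and to $A_2$ shows that they lie in a single copy. By (F1), their union has at most five edges and contains two edge-disjoint diamonds. Each diamond lies within one piece, so there are at most three pieces, a contradiction.

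Now suppose that several blocks occur. The \emph{type} of the circuit records its shape and, for each piece, its block, its position in $F$ and the vertices of $F$ that give its joints. The number of types is bounded by an absolute constant. We spend one of the $\kappa$ coordinates on each type, and choose the constants there so that this type cannot occur.

\begin{claim}\label{cl:double}
If more than one piece belongs to a block $B$, then exactly two do, they are intersecting single edges, and the shape is $abc$ or $abcd$. In the former shape, the other two pieces are diamonds.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:double}]
Let $O$ be the set of joints not above $B$. It is non-empty by (T). Two pieces have at least five joints, so $|O|\le3$. If $|O|\le2$, we apply (O).

Otherwise there are eight joints, exactly five of them above $B$. Then exactly two pieces belong to $B$; they intersect and have three joints each. If there were six pieces, the other four would be single edges containing distinct pairs of $O$, which is impossible. So the shape is $abcd$, and the two pieces are rims.
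\end{proof}

Group the pieces by their blocks. Each group is a \emph{lone} piece or a \emph{double} as in the claim, and at least one group is lone. Two doubles can occur only in the shape $abcd$, say as $\{a,u_4,u_1\},\{b,u_1,u_2\}$ and the other two rims. Their common joints $u_2,u_4$ then lie in different parts. Otherwise the first two rims would project to edges of their block with a common pair, so $a$ and $b$ would project to one vertex or to a tip pair of this block. But they project to a $J$-pair of the block of the hub.

Work in the coordinate assigned to our type, and let $y_v\in\FF_\ell$ be the value of a joint $v$. Three or four values $\tau+\xi\mu$ with distinct slopes $\xi$ satisfy a fixed linear relation with all coefficients non-zero. For a double, we combine two such relations to eliminate its inner joint. Thus each group gives a relation
\[\sum_v\frac{\beta_v}{\alpha_v}\,(y_v-\gamma_v)=0,\]
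where $v$ runs over the joints shared with other groups. The $\beta_v$ are fixed and non-zero, and $\alpha_v,\gamma_v$ are the constants of the relevant maps $\varphi_{B,u}$.

For a lone piece, the constants at different joints can be chosen independently. The same holds for a double at the two joints that it shares with another double. We can therefore choose the $\alpha$'s, first for the doubles and then for the lone pieces, so that the coefficients of each $y_v$ sum to zero. (Joints in three groups occur only when all pieces are lone, and there we use $1,1,-2$.) Set $\gamma=1$ at one joint of a lone piece, and $\gamma=0$ elsewhere. The sum of the relations now equates a non-zero constant to zero, so the type does not occur.
\end{proof}

It remains to fill the parts. To control circuits that involve two filled parts, we carry a second estimate through the induction.

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:6}]
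Let $t(n):=\lfloor\log_\ell\sqrt n\rfloor$, and call $n$ \emph{admissible} if $\ell^{t(n)}$ divides $n$. Any $n$ becomes admissible when rounded down to a multiple of $\ell^{t(n)}$, which loses at most $\sqrt n$.

For admissible $n$, we write the vertex set as $X\times\FF_\ell^{t(n)}$. The sets $\{x\}\times\FF_\ell^{t(n)}$ are its \emph{rows}. Two copies of $F$ are in the same \emph{class} if they differ by a translation in the second entry. By Lemma~\ref{lm:pack}, it suffices to prove the following for suitable constants $C_0$ and $C_1$.
\begin{quote}
For every admissible $n$, there is a packing with at least $n^2/330-C_1n^{3/2}$ copies, which lie in at most $C_0n^{3/2}$ classes.
\end{quote}
We use induction, taking the empty packing for bounded $n$. Implicit constants below do not depend on $C_0$ or $C_1$.

Let $t:=t(n)$, and take the largest $R\equiv1\pmod\Lambda$ with $pN\le n$. Then $pN=n-O(\sqrt n)$, and both $|A_1|$ and $|A_2|$ are $\Theta(\sqrt n)$. We use only the vertex set $(\FF_p\times A_1)\times A_2$.

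Take the $p(p-1)N^2/330$ outer copies from Lemma~\ref{lm:outer}. They lie in $O(N^2/|A_2|)=O(n^{3/2})$ classes. For a cross pair $uu'$ of $F$, the values $\tau+\sigma_u\mu$ and $\tau+\sigma_{u'}\mu$ agree in $A_1$ or in $A_2$. So the outer copies have only $O(n^{3/2})$ distinct cross pairs. Delete the $O(n^{3/2})$ outer copies having one of these as a $J$-pair.

The number $N$ is admissible, since $t(N)\le t$. Place the packing given by induction on $A_1\times A_2$, viewing $\FF_\ell^{t(N)}$ as a direct factor of $A_2$. Delete the $O(n^{3/2})$ copies with a $J$-pair inside a row. Put the result into each part through a random bijection $(x,y)\mapsto(\pi(x),y+c_x)$. Here the permutation $\pi$ of $A_1$ and the elements $c_x\in A_2$ are uniform and independent, and different parts are treated independently. Call these copies \emph{inner}.

The bijections send classes to classes. If $i\le4$ vertices lie in distinct rows, then each possible image of them has probability at most $2N^{-i}$.

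An outer copy has at most one vertex in each part, so (P1)--(P3) hold for all copies together. Only circuits with both inner and outer pieces can violate (P4).

\begin{claim}\label{cl:mixed}
In such a circuit, all outer pieces belong to one block $B$. Either there is one inner piece, or there are two, in parts $P,P'$ that form a $J$-pair of $B$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:mixed}]
Suppose that a part $P$ contains two inner pieces, and let $O$ be the set of joints outside $P$. Then $1\le|O|\le3$, and every piece meeting $O$ has at least two joints in $O$. Hence $|O|=3$, and $O$ meets exactly three pieces, each with three joints. The five joints in $P$ accommodate only two further pieces, each with three joints. This is not a shape from Lemma~\ref{lm:shapes}. So the inner pieces lie in different parts, and there are at most two of them.

Let $Z$ be an inner piece, in a part $P$. Choose outer pieces through three of its joints. Each has two joints outside $P$, and there are at most five such joints. So two of these pieces share a joint outside $P$. Their projections share a pair, so they belong to the same block $B$.

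Now at least six joints are above $B$. If some joint were not, (O) would give the shape $abc$, which has only six joints. Hence all outer pieces belong to $B$, by (T).

If a second inner piece lies in $P'$, then at most two joints lie outside $P\cup P'$. So one of the three chosen pieces meets $P'$, and $PP'$ is a $J$-pair of $B$.
\end{proof}

Fix one of the boundedly many types of such circuits. Say that it has $b\in\{1,2\}$ inner pieces, with $i$ joints in total, which we call \emph{terminals}. Let the $h'\le5$ outer pieces have overlap $\omega'$. The whole circuit has overlap $\omega'+i\ge2(h'+b)-2$.

The outer pieces can be ordered so that each has at most two joints in earlier ones. Otherwise some $g\le5$ of them would each have three joints within this subfamily. Its overlap would be at least $\lceil3g/2\rceil\ge2g-2$, contrary to minimality. Two joints of a piece determine its vector $(\mu,\tau)$, and one joint leaves $N$ choices. So the vectors of the outer pieces can be chosen consistently in at most
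\[N^{2h'-\omega'}\le N^{i+2-2b}\]
ways. Let $\Sigma\subseteq A^i$ be the set of resulting tuples of terminals.

Write $P=B(u)$. Adding $(\mu,-\sigma_u\mu)$ to all the vectors preserves consistency and fixes the terminals in $P$. If $b=1$, this gives $|\Sigma|\le N^{i-1}$. The joints of an inner piece lie in distinct rows, so the expected number of inner copies involved in this type is $O(N^2\cdot N^{-1})$.

If $b=2$, then $|\Sigma|\le N^{i-2}$. Write $P'=B(u')$. For $\mu\in A_2$, the same operation translates the terminals in $P'$ by $(\sigma_{u'}-\sigma_u)\mu$, which is an arbitrary element of $A_2$. So whether a copy in $P$ and a copy in $P'$ give a tuple in $\Sigma$ depends on the latter only through its class. The expected number of copies in $P$ involved in this type is therefore
\[O\big(N^2\cdot C_0N^{3/2}\cdot N^{-2}\big)=O(C_0n^{3/2}).\]

Hence, for some outcome, deleting $O(C_0n^{3/2})$ copies leaves a packing. It meets at most $(C_0/\sqrt p+O(1))n^{3/2}$ classes, and its size is at least
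\[\frac{p(p-1)N^2}{330}+p\Big(\frac{N^2}{330}-C_1N^{3/2}\Big)-O(C_0n^{3/2})
\ge\frac{n^2}{330}-\Big(\frac{C_1}{\sqrt p}+O(C_0)\Big)n^{3/2}.\]
Choosing first $C_0$ and then $C_1$ large completes the induction.
\end{proof}

\subsection{Lower bound in Theorem~\ref{th:57}}

We use the following two results.

\begin{theorem}[Delcourt and Postle~\cite{DP2}]\label{th:girth}
For each $q\ge3$, there are infinitely many $s$ for which $[s]$ carries a family of $q$-sets, called \emph{lines}, such that every pair lies in exactly one line and any $g$ lines with $2\le g\le7$ have overlap at most $2g-3$.
\end{theorem}

\begin{theorem}[Molloy and Reed~\cite{MR}]\label{th:MR}
Fix $\lambda$. If a $\lambda$-graph has maximum degree at most $D$ and any two of its edges share at most one vertex, then it can be split into $D+O(D^{1-1/\lambda}\log^4D)$ matchings.
\end{theorem}

The next lemma is the main reason for the restriction $k\le7$.

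\begin{lemma}\label{lm:collapse}
Consider a circuit with $h\le7$ pieces. Suppose that a map from its joints to $[s]$ sends the joints of each piece injectively into a line from Theorem~\ref{th:girth}. Then all these lines coincide.
\end{lemma}
\begin{proof}
Suppose that $g\ge2$ lines are used, by $h_1\ge\dots\ge h_g$ pieces respectively, and that $b$ of the numbers $h_i$ exceed $1$. Let $V_i$ be the set of joints of the pieces using the $i$-th line, and let $a_i:=|V_i\cap(V_1\cup\dots\cup V_{i-1})|$. By the minimality of the circuit,
\[\sum_ia_i\ge2h-2-\Big(\sum_i(2h_i-2)-b\Big)=2g-2+b.\]
Let the $i$-th line meet the earlier lines in $a_i'\le i-1$ points. The map is at most $h_i$-to-one on $V_i$, so $a_i\le h_ia_i'\le a_i'+(h_i-1)(i-1)$.

Since $h\le7$, we have $b\le3$. If $b=2$ then $h_2\le3$, and if $b=3$ then $h_2=h_3=2$. In every case $\sum_i(h_i-1)(i-1)\le b$. So the lines have overlap $\sum_i a_i'\ge2g-2$, a contradiction.
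\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:57}]
A diamond has $d:=2r-2$ vertices, covers $\lambda:=r^2-r-1$ pairs and has $b:=(r-2)^2$ tip pairs. Fix a diamond on $[d]$, so that each $d$-tuple of distinct vertices defines a diamond. Choose
\[1/r\gg1/q\gg1/s\gg\delta\gg\varepsilon,\]
with $s$ as in Theorem~\ref{th:girth}. Put $T:=\lfloor\delta\log n\rfloor$ and $Q:=s^T$, so that $Q^{7d}\le n^{1/10}$. After discarding fewer than $Q$ vertices, label the vertices by words in $[s]^T$, using all words equally often.

Define a random element of $[s]^d$ as follows. With probability $1/s$, it is a uniformly random constant tuple. Otherwise, it is a uniformly random tuple of distinct points on a uniformly random line. Any two of its entries are uniformly distributed on $[s]^2$.

Taking $T$ independent coordinates of this kind gives a random $d$-tuple of words. Call a tuple \emph{typical} if at most $2T/s$ of its coordinates are constant. By Chernoff's bound, the random tuple is typical with probability at least $1-e^{-T/(3s)}$. For a tuple $z$ of vertices with typical labels, let $w(z)$ be $Q^d$ times the probability of these labels. Put $w(z):=0$ for all other tuples.

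Let $H$ be the binomial random graph with edge probability $n^{-\varepsilon}$. Given $H$, \emph{select} each tuple $z$ of distinct vertices whose tip pairs all lie in $H$, independently with probability $n^{(b+1)\varepsilon+2-d}w(z)$. The expected number of selected diamonds is $(1-O(n^{-\varepsilon}))n^{2+\varepsilon}$.

Fix a pair $xy$, and let $Y$ be the expected number of selected diamonds covering $xy$, given $H$. Since pairs of entries are uniform, $\mathbb E Y\le2\lambda n^\varepsilon$. Changing one pair of $H$ changes $Y$ by at most $n^{-0.9}$ if this pair meets $xy$, and by at most $n^{-1.9}$ otherwise. Apply McDiarmid's inequality to $Y$, and then Chernoff's bound given $H$. With probability $1-e^{-n^{\Omega(1)}}$,
\begin{equation}\label{eq:deg}
\text{every pair is covered by at most $2\lambda n^\varepsilon+n^{2\varepsilon/3}$ selected diamonds.}
\end{equation}

A \emph{unit} is a selected diamond or one of its edges. Consider $h$ units from different selected tuples, with at most seven edges in total and with overlap $\omega$. Call this family \emph{bad} in each of the following cases.
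\begin{enumerate}[(i)]
\item $\omega\ge2h-1$.
\item The first $h-1$ units are diamonds, the last is an edge, and each unit after the first meets the union of the earlier ones in exactly two vertices. For the last unit, these two vertices $x,y$ do not lie in a common earlier unit.
\item $\omega=2h-2$, and the units form a circuit, possibly after two diamonds that share a pair are united into one piece.
\end{enumerate}

\begin{claim}\label{cl:bad}
The expected number of bad families is $O(n^2)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:bad}]
Fix an isomorphism type, with units $U_1,\dots,U_h$. Let $w_i$ be $w$ averaged over the labels of the entries missing from $U_i$. Let $\theta$ be the mean of $\prod_iw_i$ when the vertices of the family receive independent uniform labels. Ignoring the conditions on $H$, the expected number of families of this type is at most
\[n^{7(b+1)\varepsilon}\,n^{2h-\omega}\,\theta.\]
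In case (i), the bound $\theta\le Q^{7d}$ suffices. In the other cases $2h-\omega=2$, and it suffices to show that $\theta\le e^{-T/(2s)}$.

In case (ii), average the last factor over its vertices other than $x,y$. The result is at most $1$, and is $0$ if the labels of $x,y$ agree in more than $2T/s$ coordinates. Drop the typicality condition from the other factors. Their product is then the density of the following process: independently in each coordinate, generate the diamonds in turn, each conditioned on its two earlier vertices.

There are at most three diamonds. Given a non-constant first diamond, we can complete the assignment inside its line so that $x,y$ are the only two vertices with equal values. So $x$ and $y$ agree in a given coordinate with probability at least $q^{-2d}/2\ge4/s$. Chernoff's bound gives $\theta\le e^{-T/(2s)}$.

In case (iii), consider one coordinate in which no unit is constant. We show that all units then lie in one line. If the units form a circuit, this is Lemma~\ref{lm:collapse}. Otherwise, the pieces are two united diamonds, which lie in a common line, and three pairwise intersecting edges. The lemma still applies if the three joints of the large piece have distinct values. If two have the same value, then the edges through them share two values, so these two edges and hence also the third lie in one line. Two of the three joints lie in a common diamond and have distinct values, so this is the line of the large piece.

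Let $\beta:=s(s-1)/(q(q-1))$ be the number of lines. Let $N_q$ count the maps from the vertices of the family to $[q]$ that are injective on each unit. Writing $(q)_i$ for a falling factorial, our coordinate contributes a factor of at most
\[\theta_0:=\frac{s^{\omega}\beta^{1-h}N_q}{\prod_i(q)_{v(U_i)}}.\]
A graph with $v$ vertices and $e$ edges has $q^v(1-e/q+O(q^{-2}))$ proper $q$-colourings. Hence, if $a$ pairs lie in two units,
\[\theta_0=\Big(\frac s{s-1}\Big)^{h-1}\Big(1-\frac{h-1-a}q+O_r(q^{-2})\Big)\le1-\frac1q,\]
because either $a=0$ and $h\ge4$, or $a=1$ and $h=5$.

Any other coordinate contributes at most $s^{7d}$. Summing over the sets of constant coordinates of the units, we obtain
\[\theta\le\Big(\sum_{i\le2T/s}\binom Ti\Big)^7s^{98dT/s}\Big(1-\frac1q\Big)^{T-14T/s}\le e^{-T/(2q)}.\qedhere\]
\end{proof}

Delete every selected diamond that takes part in a bad family or covers a pair of $H$. The expected number of deletions is $O(n^2)$. So some outcome satisfies~\eqref{eq:deg} and has $(1-O(n^{-\varepsilon}))n^{2+\varepsilon}$ surviving diamonds.

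By (i), two survivors cover at most one common pair. Apply Theorem~\ref{th:MR} to their sets of covered pairs. For some $c>0$, we get $(1-O(n^{-c}))n^2/(2\lambda)$ diamonds, no two of which cover a common pair. Their union $G$ has $n^2/\lambda-O(n^{2-c})$ edges.

Suppose that $k\in\{5,7\}$ edges of $G$ have deficiency at most $2$. Split them into units, keeping whole diamonds together. By (i), every non-empty union of these units has deficiency at least $2$. Repeatedly unite groups of diamonds that share a pair. As $k$ is odd, we end with at least two tight parts.

Suppose that a single-edge part shares a pair with another part. This pair is not covered by another unit. It is not a tip pair either, since tip pairs lie in $H$. As there are at most three diamonds, we obtain a family as in (ii), a contradiction.

So the parts pairwise share at most one vertex, and some of them form a circuit. It has at least four pieces and at most seven edges. Thus every piece is a unit, except possibly one made of two diamonds. This is a family as in (iii), again a contradiction.
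\end{proof}

\section{Upper Bounds}\label{se:up}

\subsection{A common reduction}

We need a version of the deletion argument of~\cite{DP,Sh} that preserves the second term.

\begin{lemma}\label{lm:red}
Let $2\alpha(r+1)(r-2)>1$, $c>0$ and $1\le\beta<2$. Suppose that, for large $n$, every $\cG_k$-free $r$-graph on $n$ vertices has at most $g(n):=\alpha n^2-cn^\beta$ edges. Then every $k$-free $r$-graph on $n$ vertices has at most $g(n)+O(1)$ edges.
\end{lemma}
\begin{proof}
Let $G$ be $k$-free but not $\cG_k$-free. Take a largest subgraph $S$ with $2\le|S|<k$ and $\df(S)\le1$. By maximality and $k$-freeness, no other edge has two vertices in $V(S)$.

Split the edges with one vertex in $V(S)$ into components, joining two edges if they meet outside $V(S)$. Add the edges of one component to $S$ in a connected order. The first raises the deficiency by $1$, and no later edge raises it. So we never reach $k$ edges, and by maximality the deficiency stays equal to $2$. Each edge therefore brings at least $r-2$ new vertices. Hence at most $k+n/(r-2)$ edges meet $V(S)$.

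Since $r+1\le v(S)\le rk$, this number is at most $g(n)-g(n-v(S))$ for large $n$. Delete $V(S)$ and use induction on $n$.
\end{proof}

The condition on $\alpha$ holds for $\alpha=1/(r^2-r-1)$, and for $\alpha=61/330$ when $r=3$.

\subsection{Proof of Theorem~\ref{th:odd}}

Let $G$ be a $\cG_k$-free $r$-graph on $n$ vertices, let $L$ be the graph of its uncovered pairs, and put
\[\Delta:=n(n-1)-(r^2-r-1)|G|.\]
By Lemma~\ref{lm:red}, it suffices to show that $\Delta=\Omega(n^{2-1/(j+2)})$. We may assume that $\Delta\le\varepsilon n^2$, where $1/r,1/k\gg\varepsilon$.

Join two edges if they share a pair, and call the components \emph{clusters}. Let $m$ be their number. By~\cite[Lemma~5.4]{GKLPS}, a cluster has $b<k$ edges, which can be listed so that each later edge consists of a pair from an earlier edge and $r-2$ new vertices. This gives $b-1$ diamonds. In each we choose a tip pair, covered by $G$ if possible. The chosen pairs of a cluster are distinct and are not covered by that cluster.

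Let $\mathcal B$ be the bipartite graph joining each cluster to the pairs that it covers and to its chosen pairs. It has $\binom r2|G|$ edges. The first half of the next claim and its proof are due to Chao, Huang and Liu~\cite{CHL}.

\begin{claim}\label{cl:forest}
The graph $\mathcal B$ is a forest, and each of its paths contains at most $2k+1$ clusters.
\end{claim}
\begin{proof}
For a pair adjacent to a cluster, its \emph{support} is an edge of the cluster containing it, or else the diamond from which it was chosen.

Walk along a path from a cluster $K$, building a subgraph of $G$. Start with the support in $K$ of the first pair. On entering a cluster, add the support of the entering pair, and then its other edges one by one in a connected order. At the end, add the rest of $K$ in the same way. The deficiency never exceeds $2$, and each step adds one or two edges.

Suppose that $K$ is larger than the initial support. Then we may also add one more edge of $K$ at the outset, so every size from $2$ up to the total occurs. Hence the visited clusters have fewer than $k$ edges altogether.

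Two consecutive clusters cannot both be single edges. A cluster with at least two edges is larger than the support of at least one of any two adjacent pairs. So, on a path with $2k+2$ clusters, we could start from one of the two middle clusters and reach a contradiction. On a cycle, the clusters would have fewer than $k$ edges in total. The last would meet the union of the others in two distinct pairs, giving deficiency at most $1$, which is impossible.
\end{proof}

Counting the edges of the forest, and the covered pairs, gives
\[\tbinom r2|G|\le m+\tbinom n2\qquad\text{and}\qquad\big(\tbinom r2-1\big)|G|+m=\tbinom n2-|L|.\]
It follows that $|L|\le\Delta$ and $2m-|G|\le\Delta$.

A covered pair is chosen by fewer than $(k-1)/2$ clusters, since $G$ is $k$-free. So the forest $\mathcal B-L$ has bounded degrees and bounded diameter, and hence has $\Omega(m)=\Omega(n^2)$ components. If $u$ edges of $\mathcal B$ meet $L$, then this number of components equals
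\[m+\tbinom n2-|L|-\big(\tbinom r2|G|-u\big)=2m-|G|+u\le\Delta+u.\]
Thus $u=\Omega(n^2)$. By our choice of tip pairs, there are $\Omega(n^2)$ diamonds, from distinct clusters, all of whose tip pairs lie in $L$.

From these diamonds we form \emph{links}, each with two disjoint pairs of $L$ as its \emph{ends}. If $r\ge4$, a link is one diamond, and its ends are two disjoint tip pairs.

If $r=3$, discard the diamonds whose tip pair is used fewer than $k$ times, and match up diamonds with the same tip pair. This loses $O(|L|)$ diamonds. A link consists of two matched diamonds, with spines $uv$ and $u'v'$, say; these are disjoint by $\cG_k$-freeness. Its first end is the tip pair and its second end is $uu'$. The latter lies in $L$: otherwise the link, an edge covering $uu'$ and further diamonds on the same tip pair would give $k$ edges of deficiency at most $2$.

In each link, mark a spine vertex outside both ends. Some edge of the link contains the marked vertex and meets both ends.

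Discard all links containing a vertex of degree more than $C|L|/n$ in $L$. At most $2n^2/C$ links are lost, so $\Omega(n^2)$ remain if $C$ is a large constant. View the links as the edges of a bipartite multigraph on two copies of $L$, each joining its first end to its second. Deleting vertices of small degree, we find a subgraph $\Gamma$ with $\Omega(n^2)$ edges and minimum degree $D=\Omega(n^2/|L|)$. In particular, $D\ge4k$.

Let $\mathcal T$ be a connected set of at most $2j-1$ links of $\Gamma$. By the definition of $j$, its union has at most $k-1$ edges. We have two consequences.
\begin{enumerate}[(a)]
\item When the links of $\mathcal T$ are listed in a connected order, each meets the union of the earlier ones in exactly one end. Otherwise the deficiency would drop below $2$. So $\mathcal T$ is a tree, and each marked vertex lies in only one of its links.
\item No edge of $G$ outside the links of $\mathcal T$ has two vertices in their union. Otherwise we could add further diamonds on the first end of a link until there were exactly $k$ edges.
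\end{enumerate}

The graph $\Gamma$ has $\Omega(n^2D^j)$ directed paths with links $K_0,\dots,K_j$. For such a path, let $x$ be the marked vertex of $K_0$, and let $yy'$ be a fixed spine of $K_j$. By (a) and $j\ge2$, the vertex $x$ lies only in $K_0$, and $K_0$ is disjoint from $K_j$. Hence $xy,xy'\in L$ by (b).

The pair $yy'$ determines $K_j$. We show that $x$, $K_j$ and the direction of $K_j$ determine the whole path. Let $K_0',\dots,K_j'$ be another path with the same data, and put
\[\mathcal T:=\{K_0,\dots,K_{j-1},K_1',\dots,K_{j-1}'\}.\]
This set is connected. Some edge of $K_0'$ contains $x$ and a vertex of the end shared with $K_1'$. So $K_0'\in\mathcal T$ by (b), and then $K_0'=K_0$ by (a). As $\mathcal T$ is a tree, the paths coincide.

It follows that $n^2(n^2/|L|)^j=O\big(n\,(|L|/n)^2\big)$. Hence $\Delta\ge|L|=\Omega(n^{2-1/(j+2)})$.\qed

\subsection{Upper bound in Theorem~\ref{th:6}}

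We use the weights of~\cite[Section~5.4.2]{GKLPS}, together with their cases of equality.

\begin{lemma}[\cite{GKLPS}]\label{lm:weights}
There is $c>0$ with the following property. Every $\cG_6$-free $3$-graph has an edge partition into parts $K$, no two of which cover a common pair, and non-negative weights $w_K(xy)\in\frac1{122}\mathbb Z$, such that:
\begin{enumerate}[(a)]
\item every pair receives total weight at most $1$;
\item every part $K$ gives total weight at least $(\frac{165}{61}+c)|K|$, unless it gives exactly $\frac{165}{61}|K|$ in one of the following ways:
\begin{itemize}
\item $K$ is an edge, and gives $\frac{55}{61}$ to each of its pairs;
\item $K$ is a diamond, and gives $1$ to each covered pair and $\frac{25}{61}$ to its tip pair;
\item $K$ consists of an edge and six diamonds, each pair of that edge is the tip pair of one of them, and $K$ gives $1$ to each covered pair and $\frac{11}{61}$ to twelve other pairs.
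\end{itemize}
\end{enumerate}
\end{lemma}

Part (a) is Claim~5.13 of~\cite{GKLPS}. Part (b) is read off from the explicit estimates in the proofs of Claims~5.14--5.16 there, each of which has a surplus of order $|K|$ outside the three listed cases. In the last case, the proof of Claim~5.10 there shows that at most two diamonds hang from each pair of the initial edge, so all three pairs are used.

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:6}]
Let $G$ be a $\cG_6$-free $3$-graph on $n$ vertices, and put $\Delta:=\binom n2-\frac{165}{61}|G|$. By Lemma~\ref{lm:red}, it suffices to show that $\Delta=\Omega(n^{3/2})$. We may assume that $\Delta\le\varepsilon n^2$ for a small constant $\varepsilon$.

Call the three kinds of parts in Lemma~\ref{lm:weights}(b) \emph{exact}. Call a pair \emph{full} if it receives total weight $1$, all of it from exact parts. Let $L$ be the graph of pairs that are not full. By the lemma, the inexact parts have $O(\Delta)$ edges and give total weight $O(\Delta)$, and $|L|=O(\Delta)$.

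A full pair receives either weight $1$ from one part, or weights $\frac{25}{61},\frac{25}{61},\frac{11}{61}$ from three parts. In both cases it lies in the vertex set of a diamond. Let $z$ be the number of full pairs of the second kind. All but at most $3z$ exact parts give weight to a pair of $L$, so $|G|=O(z+\Delta)$. Hence $z=\Omega(n^2)$.

Each of these $z$ pairs is the tip pair of two diamond parts. Their spines $uv$ and $u'v'$ are disjoint, by $\cG_6$-freeness. If $uu'$ were full, it would lie in a third diamond, edge-disjoint from these two, and we would have six edges on at most eight vertices. So $uu'\in L$, and likewise $vu'\in L$.

We have found $z$ distinct paths $uu'v$ in $L$. A vertex lies in fewer than $n$ spines, so it is the centre of fewer than $n$ of these paths. Therefore at most $2n^2/C$ of them have a centre of degree more than $C|L|/n$ in $L$. For a large constant $C$, we conclude that
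\[n\,(C|L|/n)^2\ge z-2n^2/C=\Omega(n^2).\]
Thus $|L|=\Omega(n^{3/2})$, and so $\Delta=\Omega(n^{3/2})$.
\end{proof}

\section{Concluding remarks}\label{se:end}

Theorem~\ref{th:6} gives the order of the second term for $(r,k)=(3,6)$, but not its coefficient. Does $n^{-3/2}\big(\frac{61}{330}n^2-f^{(3)}(n;8,6)\big)$ converge?

For $k\in\{5,7\}$, the best exponent in Theorem~\ref{th:57} remains open. The spines of the diamonds on a common tip pair form an induced matching in the graph of covered pairs. The question is therefore closely related to the trade-off between the density of a graph and the size of the induced matchings that cover it, which is studied in~\cite{AMS}.

Finally, our proof of Lemma~\ref{lm:collapse} needs $h\le7$, and we do not know whether a power saving holds for every odd $k$. By Theorem~\ref{th:odd}, the saving in the exponent can be at most $O(1/k)$.

\begin{thebibliography}{99}\small
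\bibitem{AMS} N. Alon, A. Moitra and B. Sudakov, Nearly complete graphs decomposable into large induced matchings and their applications, \emph{J. Eur. Math. Soc.} 15 (2013), 1575--1596.
\bibitem{BPSWZ} L. Bodn\'ar, O. Pikhurko, S. Sun, Y. Wang and J. Zeng, The quadratic Brown--Erd\H{o}s--S\'os problem for 3-uniform hypergraphs with 8 and 9 edges, arXiv:2610.03323.
\bibitem{BES} W. G. Brown, P. Erd\H{o}s and V. T. S\'os, Some extremal problems on $r$-graphs, in \emph{New Directions in the Theory of Graphs}, Academic Press, 1973, 53--63.
\bibitem{CHL} T.-W. Chao, X. Huang and H. Liu, Asymptotics of the Brown--Erd\H{o}s--S\'os problem at integer exponents, arXiv:2609.38115.
\bibitem{DP} M. Delcourt and L. Postle, The limit in the $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os exists for all $k\ge2$, \emph{Proc. Amer. Math. Soc.} 152 (2024), 1881--1891.
\bibitem{DP2} M. Delcourt and L. Postle, Proof of the High Girth Existence Conjecture via refined absorption, arXiv:2402.17856.
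\bibitem{FGG} A. D. Forbes, M. J. Grannell and T. S. Griggs, On 6-sparse Steiner triple systems, \emph{J. Combin. Theory Ser. A} 114 (2007), 235--252.
\bibitem{G} S. Glock, Triple systems with no three triples spanning at most five points, \emph{Bull. Lond. Math. Soc.} 51 (2019), 230--236.
\bibitem{GJKKLP} S. Glock, F. Joos, J. Kim, M. K\"uhn, L. Lichev and O. Pikhurko, On the $(6,4)$-problem of Brown, Erd\H{o}s and S\'os, \emph{Proc. Amer. Math. Soc. Ser. B} 11 (2024), 173--186.
\bibitem{GKLPS} S. Glock, J. Kim, L. Lichev, O. Pikhurko and S. Sun, On the $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os for $k=5,6,7$, \emph{Canad. J. Math.}; arXiv:2403.04474.
\bibitem{LS} S. Letzter and A. Sgueglia, On a problem of Brown, Erd\H{o}s and S\'os, arXiv:2312.03856.
\bibitem{MR} M. Molloy and B. Reed, Near-optimal list colorings, \emph{Random Structures Algorithms} 17 (2000), 376--402.
\bibitem{PS} O. Pikhurko and S. Sun, On the quadratic 8-edge case of the Brown--Erd\H{o}s--S\'os problem, arXiv:2506.01739.
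\bibitem{Sh} C. Shangguan, Degenerate Tur\'an densities of sparse hypergraphs II: a solution to the Brown--Erd\H{o}s--S\'os problem for every uniformity, \emph{SIAM J. Discrete Math.} 37 (2023).
\bibitem{WZ} Y. Wang and J. Zeng, On the $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os for even integers $k$, arXiv:2603.19345.
\bibitem{W} R. M. Wilson, Cyclotomy and difference families in elementary abelian groups, \emph{J. Number Theory} 4 (1972), 17--47.
\bibitem{Eight} The limiting density of $(10,8)$-free triple systems, arXiv:2612.20709.
\bibitem{Even} The $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os for even $k$, arXiv:2612.44353.
\end{thebibliography}

\end{document}
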